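# A Short Route to Linear-Time Monitorability: From Formulae to Residuals and Back

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the characterisation, due to Aceto, Achilleos, Francalanza, Ingólfsdóttir and Lehtinen, of the monitorable fragments of Hennessy-Milner logic with recursion over traces. The proof covers the correctness of their monitor synthesis, the maximality of each fragment, and the collapse of the partially monitorable fragments to those known from branching time. It rests on one lemma: a synthesised monitor computes the residuals of its formula, of which there are finitely many. Maximality follows by rebuilding a property from its residuals. No automata or monitor transformations are needed, and the maximality results hold for every monitoring system whose verdicts are based on finite prefixes.

## 1 Introduction

Deployed software often contains parts that cannot be inspected in advance, and whose behaviour is known only through their executions. Runtime verification checks such a system by attaching a *monitor* to it. The monitor reads the events of one execution and may declare, after finitely many of them, that a specification is satisfied or violated. A theory of this technique should say which specifications can be checked in this way, and how to obtain correct monitors for them.

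For Hennessy-Milner logic with recursion (recHML) [Larsen 1990], Francalanza et al. [2017] developed such a theory in branching time, where the monitorable fragments are called sHML and cHML. Aceto et al. [2019a] then established the following hierarchy over infinite traces. The recursion-free fragment HML expresses exactly the properties for which a sound monitor can report every satisfaction and every violation. The greatest-fixpoint fragment expresses exactly the recHML properties for which it can report every violation, and the least-fixpoint fragment does the same for satisfactions. The last two fragments are no more expressive than sHML and cHML, respectively. They also proved corresponding results for traces that may be finite.

Their maximality proofs convert a given monitor into a formula. To reach sHML, a parallel monitor is turned into an alternating automaton, then a nondeterministic automaton, and then a regular monitor. The branching-time maximality theorem is applied to that monitor, and its conclusion is transferred back to traces. To reach HML, the regular monitor is determinised and stripped of its recursion.

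These conversions can be avoided. The only thing we need from the given monitor is that its verdicts have finite witnesses. The finite-state structure comes from the *formula*, where it is easy to find and does not depend on which fixpoints are least and which are greatest.

***Contributions and Synopsis.*** We reprove the hierarchy, which is stated in full as Thm. 5.1, in four steps.

- We show that a synthesised monitor computes residuals (Lem. 3.1). This one induction shows that the monitor is sound, that it never blocks, and that every formula has finitely many residuals.
- We derive the completeness guarantees of the synthesis by fixpoint induction (Prop. 4.1).
- We obtain the maximality of HML by expanding a property into its residuals (Prop. 4.2).
- We obtain the maximality of sHML and cHML by solving one equation per residual (Prop. 4.4). The maximality of the larger fragments and their collapse follow at once.

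Infinite and possibly finite traces are treated together. We assume only the elementary facts about fixpoint semantics listed in Sec. 2.2, and all proofs appear in the text.

## 2 Preliminaries

We use the logic, monitors and synthesis function of Aceto et al. [2019a].

### 2.1 The Syntax

Fix a finite, nonempty set $\mathrm{Act}$ of actions, with $a\in\mathrm{Act}$ and $A\subseteq\mathrm{Act}$. The formulae of recHML are

$$\varphi,\psi ::= \mathsf{tt}\mid\mathsf{ff}\mid\varphi\wedge\psi\mid\varphi\vee\psi\mid[A]\varphi\mid\langle A\rangle\varphi\mid\max X.\varphi\mid\min X.\varphi\mid X .$$

As in that paper, all formulae are *guarded*: a modality lies between each bound occurrence of a variable and its binder. Substitution avoids capture. The *unfolding* of a formula $\psi$ of the form $\max X.\chi$ or $\min X.\chi$ is $\chi[\psi/X]$.

**Definition 2.1 (Fragments).**

- HML is the fragment without fixpoints or variables.
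- maxHML is the fragment without $\min$, and minHML is the one without $\max$.
- sHML is maxHML without $\vee$ and $\langle A\rangle$, and cHML is minHML without $\wedge$ and $[A]$.

**Definition 2.2 (Closure).** For closed $\varphi$, let $\mathrm{cl}(\varphi)$ be the least set that contains $\varphi$, the immediate subformulae of its Boolean and modal members, and the unfoldings of its fixpoint members. Let $B(\varphi)$ consist of the formulae built from $\mathrm{cl}(\varphi)\cup\{\mathsf{tt},\mathsf{ff}\}$ using $\wedge$ and $\vee$.

The set $\mathrm{cl}(\varphi)$ is finite. To see this, walk down the syntax tree of $\varphi$ and label each node with its subformula, replacing each free variable by the label of its binder. The finitely many labels meet the conditions defining $\mathrm{cl}(\varphi)$.

### 2.2 The Models

The domain $D$ is either the set $\mathrm{Trc}=\mathrm{Act}^\omega$ of infinite traces or the set $\mathrm{fTrc}=\mathrm{Act}^\omega\cup\mathrm{Act}^*$ of *finfinite* traces. Statements apply to both unless we say otherwise. We let $g$ range over $D$ and $s$ over $\mathrm{Act}^*$. A *property* is a set $P\subseteq D$. Put

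$$\langle A\rangle P=\{ag\mid a\in A,\ g\in P\},\qquad [A]P=D\setminus\langle A\rangle(D\setminus P).$$

Given a valuation $\sigma$ from variables to properties, $[\![\varphi,\sigma]\!]$ interprets the modalities by these operators. It interprets $\mathsf{tt},\mathsf{ff},\wedge,\vee,X$ as $D,\emptyset,\cap,\cup,\sigma(X)$, and the fixpoints as

$$[\![\max X.\varphi,\sigma]\!]=\bigcup\{T\mid T\subseteq[\![\varphi,\sigma[X\mapsto T]]\!]\},$$

$$[\![\min X.\varphi,\sigma]\!]=\bigcap\{T\mid [\![\varphi,\sigma[X\mapsto T]]\!]\subseteq T\}.$$

A closed formula $\varphi$ *defines* the property $[\![\varphi]\!]$. Closed formulae are *equivalent* over $D$ if they define the same property. We use three standard facts.

- The semantics is monotone in $\sigma$, and $[\![\varphi[\psi/X],\sigma]\!]=[\![\varphi,\sigma[X\mapsto[\![\psi,\sigma]\!]]]\!]$.
- A fixpoint formula has the same meaning as its unfolding, by the Knaster-Tarski theorem.
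- Exchanging $\mathsf{tt}$ with $\mathsf{ff}$, $\wedge$ with $\vee$, $[A]$ with $\langle A\rangle$, and $\max$ with $\min$ turns a closed formula into its *dual*, which defines the complement.

**Definition 2.3 (Residuals).** The *residual* of $P$ after $s$ is $s^{-1}P=\{g\in D\mid sg\in P\}$.

Taking residuals commutes with the Boolean operations, and $(sa)^{-1}P=a^{-1}(s^{-1}P)$.

## 3 A Monitoring Framework

### 3.1 Parallel Monitors

Parallel monitors and verdicts are given by

$$m,n ::= v\mid a.m\mid m+n\mid \mathsf{rec}\,x.m\mid x\mid m\otimes n\mid m\oplus n,\qquad v::=\mathsf{yes}\mid\mathsf{no}\mid\mathsf{end}.$$

Transitions carry labels $\mu\in\mathrm{Act}\cup\{\tau\}$. They are generated by the following rules and their symmetric versions, where $\odot\in\{\otimes,\oplus\}$.

$$a.m\xrightarrow{a}m\qquad v\xrightarrow{a}v\qquad \mathsf{rec}\,x.m\xrightarrow{\tau}m[\mathsf{rec}\,x.m/x]\qquad \mathsf{end}\odot\mathsf{end}\xrightarrow{\tau}\mathsf{end}$$

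$$\frac{m\xrightarrow{\mu}m'}{m+n\xrightarrow{\mu}m'}\qquad\frac{m\xrightarrow{a}m'\quad n\xrightarrow{a}n'}{m\odot n\xrightarrow{a}m'\odot n'}\qquad\frac{m\xrightarrow{\tau}m'}{m\odot n\xrightarrow{\tau}m'\odot n}$$

$$\mathsf{yes}\otimes m\xrightarrow{\tau}m\qquad\mathsf{no}\otimes m\xrightarrow{\tau}\mathsf{no}\qquad\mathsf{no}\oplus m\xrightarrow{\tau}m\qquad\mathsf{yes}\oplus m\xrightarrow{\tau}\mathsf{yes}$$

We write $m\overset{s}{\Longrightarrow}n$ if some sequence of transitions from $m$ to $n$ spells $s$ once its $\tau$-labels are erased. A monitor is *reactive* if each of its reachable states has an $\overset{a}{\Longrightarrow}$-successor for every $a$. Interleaving the $\tau$-steps of two runs and synchronising their actions shows that

$$m\overset{s}{\Longrightarrow}m'\ \text{ and }\ n\overset{s}{\Longrightarrow}n'\quad\text{imply}\quad m\odot n\overset{s}{\Longrightarrow}m'\odot n'.\tag{1}$$

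### 3.2 Synthesised Monitors and Residuals

**Definition 3.1 (Monitor Synthesis).** Write $A.m$ for $\sum_{a\in A}a.m$ and $\overline A$ for $\mathrm{Act}\setminus A$. With empty sums omitted, let

$$\begin{aligned}
\mathsf m(\mathsf{tt})&=\mathsf{yes}, & \mathsf m(\mathsf{ff})&=\mathsf{no},\\
\mathsf m(\varphi\wedge\psi)&=\mathsf m(\varphi)\otimes\mathsf m(\psi), & \mathsf m(\varphi\vee\psi)&=\mathsf m(\varphi)\oplus\mathsf m(\psi),\\
\mathsf m([A]\varphi)&=A.\mathsf m(\varphi)+\overline A.\mathsf{yes}, & \mathsf m(\langle A\rangle\varphi)&=A.\mathsf m(\varphi)+\overline A.\mathsf{no},\\
\mathsf m(\max X.\varphi)&=\mathsf m(\min X.\varphi)=\mathsf{rec}\,x.\mathsf m(\varphi), & \mathsf m(X)&=x.
\end{aligned}$$

We apply this function to all of recHML. It commutes with substitution, and $\mathsf m(\psi)$ is a verdict only when $\psi$ is $\mathsf{tt}$ or $\mathsf{ff}$.

**Lemma 3.1 (Residual Lemma).** *Let $\varphi$ be closed and $s\in\mathrm{Act}^*$. Then $\mathsf m(\varphi)\overset{s}{\Longrightarrow}n$ for some $n$. Every such $n$ equals $\mathsf m(\psi)$ for some $\psi\in B(\varphi)$ with $[\![\psi]\!]=s^{-1}[\![\varphi]\!]$.*

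*Proof.* Put $\tau^{-1}P=P$. By iteration, it suffices to prove two claims for every $\psi\in B(\varphi)$.

(i) If $\mathsf m(\psi)\xrightarrow{\mu}n$, then $n=\mathsf m(\psi')$ for some $\psi'\in B(\varphi)$ with $[\![\psi']\!]=\mu^{-1}[\![\psi]\!]$.

(ii) For every $a$, the monitor $\mathsf m(\psi)$ has an $\overset{a}{\Longrightarrow}$-successor.

We use induction on the number of Boolean and fixpoint operators of $\psi$ that lie outside all modalities.

**Case $\mathsf{tt}$ or $\mathsf{ff}$.** The only transitions are the $a$-loops, and $a^{-1}$ fixes $D$ and $\emptyset$.

**Case $[A]\chi$ or $\langle A\rangle\chi$.** There is no $\tau$-transition, and there is exactly one $a$-transition for each $a$. If $a\in A$, it leads to $\mathsf m(\chi)$. Otherwise it leads to $\mathsf m(\mathsf{tt})$ or $\mathsf m(\mathsf{ff})$, respectively. In each case the new formula lies in $B(\varphi)$ and defines $a^{-1}[\![\psi]\!]$.

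**Case $\max X.\chi$ or $\min X.\chi$.** The only transition is a $\tau$-step to $\mathsf m(\psi')$, where $\psi'\in\mathrm{cl}(\varphi)$ is the unfolding of $\psi$. This proves (i). By guardedness, $\psi'$ has one operator fewer outside the modalities, so the inductive hypothesis gives (ii).

**Case $\psi_1\wedge\psi_2$ or $\psi_1\vee\psi_2$.** Both $\psi_i$ lie in $B(\varphi)$, so (ii) follows from the inductive hypothesis and (1). For (i), first consider an $a$-step of both components or a $\tau$-step of one. The inductive hypothesis gives the claim, since $\mu^{-1}$ commutes with $\cap$ and $\cup$. Up to symmetry, every other transition rewrites $\mathsf{tt}\wedge\chi$ or $\mathsf{ff}\vee\chi$ to $\chi$, or $\mathsf{ff}\wedge\chi$ to $\mathsf{ff}$, or $\mathsf{tt}\vee\chi$ to $\mathsf{tt}$. These $\tau$-steps preserve meaning. ∎

**Corollary 3.2.** *For every closed $\varphi$, the monitor $\mathsf m(\varphi)$ is reactive and $[\![\varphi]\!]$ has finitely many residuals.*

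*Proof.* Every reachable state is synthesised from a closed formula, so Lem. 3.1 applies to it. Every residual is defined by a member of $B(\varphi)$, and is therefore a Boolean combination of the finitely many properties defined by members of $\mathrm{cl}(\varphi)$. ∎

## 4 Monitorability for recHML

For maximality, we need to know only the finite traces on which a monitor gives its verdicts.

**Definition 4.1 (Abstract Monitors).** An *abstract monitor* is any pair $(L_{\mathsf{yes}},L_{\mathsf{no}})$ of subsets of $\mathrm{Act}^*$. It *accepts* $g$ if a finite prefix of $g$ lies in $L_{\mathsf{yes}}$, and *rejects* $g$ if one lies in $L_{\mathsf{no}}$. A parallel monitor $m$ is regarded as the abstract monitor with $L_v=\{s\mid m\overset{s}{\Longrightarrow}v\}$.

*Remark.* Aceto et al. [2019a] define acceptance and rejection by running $m$ alongside a process, and sending $m$ to $\mathsf{end}$ if it blocks. The two definitions agree. A joint run that reaches $\mathsf{yes}$ or $\mathsf{no}$ never blocks, so it projects to a run of $m$. Conversely, any run of $m$ on $s$ can be paired with a process that performs $s$.

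**Definition 4.2 (Soundness and Completeness).** With respect to a property $P$, a monitor is

- *sound* if it accepts only traces in $P$ and rejects only traces outside $P$;
- *violation-complete* if it rejects every trace outside $P$;
- *satisfaction-complete* if it accepts every trace in $P$;
- *complete* if it is both violation-complete and satisfaction-complete.

For a closed formula $\varphi$, these terms refer to $P=[\![\varphi]\!]$.

In terms of residuals, soundness says precisely that

$$s^{-1}P=D\ \text{ for all } s\in L_{\mathsf{yes}},\qquad s^{-1}P=\emptyset\ \text{ for all } s\in L_{\mathsf{no}}.\tag{2}$$

**Example 4.1.** Let $\mathrm{Act}=\{a,b\}$ and $D=\mathrm{Trc}$. The formula $\max X.([a]X\wedge[b]\mathsf{ff})$ defines $\{a^\omega\}$. None of its residuals is $D$, so no sound monitor is satisfaction-complete for it. The property "infinitely many $a$" equals all its residuals, so a sound monitor for it accepts and rejects nothing.

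### 4.1 Correctness of the Synthesis

**Definition 4.3.** If $D=\mathrm{Trc}$, let $V_D$ be maxHML and $S_D$ be minHML. If $D=\mathrm{fTrc}$, let $V_D$ be maxHML without $\langle A\rangle$ and $S_D$ be minHML without $[A]$.

**Proposition 4.1.** *For every closed $\varphi$, the monitor $\mathsf m(\varphi)$ is sound for $\varphi$. It is violation-complete if $\varphi\in V_D$, and satisfaction-complete if $\varphi\in S_D$.*

*Proof.* Lem. 3.1 with $n=\mathsf{yes}$ and $n=\mathsf{no}$ gives (2), and hence soundness.

For closed $\psi$, let $N(\psi)$ be the set of traces in $D$ that $\mathsf m(\psi)$ does not reject. Then $N(\mathsf{ff})=\emptyset$, and the following inclusions hold.

- $N(\psi_1\wedge\psi_2)\subseteq N(\psi_1)\cap N(\psi_2)$. If one component reaches $\mathsf{no}$ on $s$, the other can follow $s$ by Lem. 3.1. By (1) and one more $\tau$-step, their composition reaches $\mathsf{no}$.
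- $N(\psi_1\vee\psi_2)\subseteq N(\psi_1)\cup N(\psi_2)$. If both components reject a trace, both reach $\mathsf{no}$ on the longer of the two prefixes, because verdicts loop. By (1), their composition reaches $\mathsf{no}\oplus\mathsf{no}$ and then $\mathsf{no}$.
- $N([A]\psi)\subseteq[A]N(\psi)$. The monitor moves to $\mathsf m(\psi)$ on every $a\in A$.
- $N(\langle A\rangle\psi)\subseteq\langle A\rangle N(\psi)$ when $D=\mathrm{Trc}$. Every trace has a first action $a$, on which the monitor moves to $\mathsf m(\psi)$ if $a\in A$ and to $\mathsf{no}$ otherwise.

We claim that, for every possibly open $\psi\in V_D$ and every substitution $\theta$ of closed formulae for variables,

$$N(\psi\theta)\subseteq[\![\psi,N\circ\theta]\!].$$

The proof is by structural induction on $\psi$. Variables and constants are immediate, and the inclusions above settle the Boolean and modal cases. For $\psi=\max X.\chi$, put $T=N(\psi\theta)$ and $\theta'=\theta[X\mapsto\psi\theta]$. The step $\mathsf m(\psi\theta)\xrightarrow{\tau}\mathsf m(\chi\theta')$ and the inductive hypothesis give

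$$T\subseteq N(\chi\theta')\subseteq[\![\chi,(N\circ\theta)[X\mapsto T]]\!].$$

Hence $T\subseteq[\![\psi,N\circ\theta]\!]$, as claimed.

For closed $\varphi\in V_D$, the claim reads $N(\varphi)\subseteq[\![\varphi]\!]$, which is violation-completeness. Finally, exchanging $\mathsf{yes}$ with $\mathsf{no}$ and $\otimes$ with $\oplus$ preserves the transition rules, and turns $\mathsf m(\varphi)$ into the monitor of the dual formula. This gives the statement for $S_D$. ∎

### 4.2 Complete Monitorability

The first maximality result concerns arbitrary properties, whether or not they are given by a formula.

**Proposition 4.2 (Maximality of HML).** *Suppose that an abstract monitor is sound and complete for $P\subseteq D$. If $D=\mathrm{Trc}$, then $P$ is definable in HML. If $D=\mathrm{fTrc}$, then $P$ is $\emptyset$ or $D$.*

*Proof.* By completeness and (2), every trace has a finite prefix $s$ with $s^{-1}P\in\{\emptyset,D\}$. For $D=\mathrm{fTrc}$, apply this to the empty trace.

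Let $D=\mathrm{Trc}$. If, for each $a$, the HML formula $\psi_a$ defines $a^{-1}R$, then $\bigvee_a\langle a\rangle\psi_a$ defines $R$. So whenever a property $R$ is undefinable in HML, so is some $a^{-1}R$. If $P$ were undefinable, repeating this choice would produce an infinite trace such that $s^{-1}P$ is undefinable for all its finite prefixes $s$. But one of these residuals is defined by $\mathsf{ff}$ or $\mathsf{tt}$. ∎

### 4.3 Partially-Complete Monitors

When only violations must be reported, the expansion into residuals need not stop. By Cor. 3.2, however, it forms a finite system of equations. We solve this system by the usual elimination of variables [Bekić 1984], whose proof we include. Write $\psi(T_1,\dots,T_k)$ for the meaning of $\psi$ when each $X_i$ denotes $T_i$.

**Lemma 4.3 (Elimination).** *Let $\psi_1,\dots,\psi_k$ be sHML formulae whose free variables are among $X_1,\dots,X_k$ and occur only under modalities. There are properties $G_1,\dots,G_k$, each definable in sHML, such that:*

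*(i) $G_i=\psi_i(G_1,\dots,G_k)$ for all $i$;*

*(ii) if $T_i\subseteq\psi_i(T_1,\dots,T_k)$ for all $i$, then $T_i\subseteq G_i$ for all $i$.*

*Proof.* We use induction on $k$, the case $k=0$ being empty. The formula $\chi=\max X_k.\psi_k$ is guarded, and its free variables occur only under modalities. The inductive hypothesis therefore applies to the formulae $\psi_i[\chi/X_k]$ for $i<k$, and yields $G_1,\dots,G_{k-1}$. Put $G_k=\chi(G_1,\dots,G_{k-1})$, which is definable in sHML by substitution. Then (i) holds by substitution for $i<k$, and by unfolding for $i=k$.

Under the hypothesis of (ii), the semantics of $\max$ gives $T_k\subseteq\chi(T_1,\dots,T_{k-1})$. By monotonicity, $T_i\subseteq\psi_i[\chi/X_k](T_1,\dots,T_{k-1})$ for $i<k$. Hence $T_i\subseteq G_i$ for $i<k$, and then $T_k\subseteq G_k$ by monotonicity again. ∎

**Proposition 4.4 (Maximality of sHML and cHML).** *Let $P\subseteq D$ have finitely many residuals. If an abstract monitor is sound and violation-complete for $P$, then $P$ is definable in sHML. If one is sound and satisfaction-complete for $P$, then $P$ is definable in cHML.*

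*Proof.* Take a variable $X_R$ for each residual $R$ of $P$. Let the properties $G_R$ be obtained from Lem. 4.3 for the formulae

$$\psi_R=\begin{cases}\mathsf{ff}&\text{if }R=\emptyset,\\ \bigwedge_{a\in\mathrm{Act}}[a]X_{a^{-1}R}&\text{otherwise.}\end{cases}$$

We show that $P=G_P$. Since $R\subseteq[a](a^{-1}R)$ for every $a$, the sets $T_R=R$ satisfy the hypothesis of (ii). Thus $P\subseteq G_P$.

Conversely, by (i), $ag\in G_R$ implies $g\in G_{a^{-1}R}$. So $sg\in G_P$ implies $g\in G_{s^{-1}P}$. By violation-completeness and (2), a trace outside $P$ has the form $sg$ with $s^{-1}P=\emptyset$. Since $G_\emptyset=\emptyset$, that trace is outside $G_P$.

For the second statement, exchange the verdicts of the monitor, apply the first statement to $D\setminus P$, and take the dual formula. ∎

**Example 4.2.** Let $\mathrm{Act}=\{a,b,c\}$ and $D=\mathrm{Trc}$, and let $P$ be defined by

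$$(\min Y.(\langle b\rangle\mathsf{tt}\vee\langle a\rangle Y))\vee\max X.\langle a\rangle X .$$

Every violation has a prefix in $a^*c$, all of whose extensions are violations. The residuals of $P$ after $a$, $b$ and $c$ are $P$, $D$ and $\emptyset$, so $\psi_P=[a]X_P\wedge[b]X_D\wedge[c]X_\emptyset$. Since $G_D=D$ and $G_\emptyset=\emptyset$, the solution simplifies to $\max X.([a]X\wedge[c]\mathsf{ff})$.

*Remark.* Ignoring the syntax of the given monitor also avoids a difficulty with blocking. Over $\mathrm{Act}=\{a,b\}$, the monitor $a.\mathsf{no}\otimes b.\mathsf{no}$ has no transitions, so it is sound and violation-complete for $\mathsf{tt}$. The translation used for Prop. 4.18 of Aceto et al. [2019a] sends it to $[a]\mathsf{ff}\wedge[b]\mathsf{ff}$, which no infinite trace satisfies. That translation therefore needs a restriction on monitors, whereas the proof above needs none.

## 5 Monitorable Formulae Across Semantics

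We can now assemble the hierarchy.

**Theorem 5.1 (Monitorability and Maximality).**

1. *For every property $P\subseteq\mathrm{Trc}$, the following are equivalent:*

   *(a) some abstract monitor is sound and complete for $P$;*

   *(b) some reactive parallel monitor is sound and complete for $P$;*

   *(c) $P$ is defined by some $\psi\in\mathrm{HML}$.*

   *Over $\mathrm{fTrc}$, only $\emptyset$ and $\mathrm{fTrc}$ have sound and complete monitors.*

2. *Over either domain $D$, and for every closed $\varphi\in\mathrm{recHML}$, the following are equivalent:*

   *(a) some abstract monitor is sound and violation-complete for $\varphi$;*

   *(b) some reactive parallel monitor is sound and violation-complete for $\varphi$;*

   *(c) $\varphi$ is equivalent to some $\psi\in V_D$;*

   *(d) $\varphi$ is equivalent to some formula of sHML.*

3. *Part 2 also holds with satisfaction-completeness, $S_D$ and cHML in place of violation-completeness, $V_D$ and sHML.*

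*In each part, $\mathsf m(\psi)$ witnesses (b) for every $\psi$ as in (c).*

*Proof.* In each part, (b) implies (a) by Def. 4.1. Cor. 3.2 and Prop. 4.1 show that (c) implies (b), with witness $\mathsf m(\psi)$. For part 1, this uses that HML is contained in both maxHML and minHML.

The rest of part 1 is Prop. 4.2. In parts 2 and 3, (a) implies (d) by Cor. 3.2 and Prop. 4.4. Finally, (d) implies (c) because $\mathrm{sHML}\subseteq V_D$ and $\mathrm{cHML}\subseteq S_D$. ∎

The theorem contains the following results of Aceto et al. [2019a], listed by their numbers in that paper.

| Result | Infinite traces | Finfinite traces |
|---|---|---|
| Correctness of the synthesis | Props. 4.3, 4.15 | Prop. 5.6 |
| Maximality for complete monitors | Prop. 4.7, Thm. 4.8 | Lem. 5.4 |
| Maximality for partially-complete monitors | Prop. 4.18 | Prop. 5.8 |
| Collapse to sHML and cHML | Prop. 5.10 | Prop. 5.9 |

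The results in the third row are stated there for parallel monitors. Here they hold for all abstract monitors.

## 6 Conclusion

We have derived the linear-time monitorability hierarchy from one invariant of synthesised monitors and two ways of rebuilding a property from its residuals. The proof dispenses with alternating automata, determinisation, the removal of recursion from monitors, all translations from monitors to formulae, and the passage through branching time. We have not revisited the other results of Aceto et al. [2019a], such as those on tight monitors, satisfiability, monitor size and the semantics over processes.

***Future Work.*** Our construction does not aim at small formulae, and it may use doubly exponentially many equations. Aceto et al. [2019b] show that the optimal cost of translating maxHML into sHML is doubly exponential in formula size. It would be interesting to reach that bound by an equally short argument.

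***Related Work on Monitorability.*** The theorem and the synthesis are due to Aceto et al. [2019a]. The fixpoint induction in Prop. 4.1 streamlines theirs and extends it to both domains. Prop. 4.2 is the classical argument behind König's lemma, which they also use; we apply it directly to definability.

The closest result to Prop. 4.4 is in Aceto et al. [2019c], which treats arbitrary monitoring systems over finfinite traces. That work shows that parallel monitors can match every sound monitor for a recHML formula, and relies on the original theorem for the syntactic characterisation. In branching time, Aceto et al. [2021] construct the strongest monitorable consequence of a formula. Amara et al. [2026] prove maximality results for a timed logic, relative to a monitor calculus that includes non-reactive monitors. Topological accounts of monitorability are given by Diekert and Leucker [2014] and by Achilleos and Kyriakou [2026].

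***Related Work on Residuals and Automata.*** The ingredients of our proof are classical, and our contribution is their use to bypass the monitor transformations. Computing residuals on syntax goes back to Brzozowski [1964], and appears in temporal logic as formula progression [Bacchus and Kabanza 2000]. Ciccone et al. [2022] use reductions of greatest-fixpoint formulae as monitors. The closure of Def. 2.2 is that of Fischer and Ladner [1979], adapted to fixpoints by Kozen [1983]. Prop. 4.4 is a logical form of the fact that a topologically closed $\omega$-language with finitely many residuals is regular; see Staiger [1983].

Another route to maximality translates a formula into a Büchi automaton [Vardi 1988; Dam 1992], extracts an automaton for its bad prefixes [Kupferman and Vardi 2001], and translates back. The first step of that route must account for the nesting of least and greatest fixpoints. Lem. 3.1 treats the two alike, since finiteness of the set of residuals is all that Prop. 4.4 asks of the formula.
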